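\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\lev}{lev}
\title{An Alon--Boppana theorem for sparse tensors and hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove an Alon--Boppana theorem for the Friedman--Wigderson second eigenvalue. For fixed $k\ge3$, every $k$-uniform hypergraph with average codegree $1\le d=n^{o(1)}$ has centered spectral norm at least $(2\sqrt{k-1}-o(1))\sqrt d$. In particular, every large Latin square has second eigenvalue at least $2\sqrt2-o(1)$. No regularity is required, and the bound extends to all sparse tensors with nonnegative entries. The constant is exact in two senses. The least norm of an infinite $k$-partite hypergraph with all codegrees $d$ is $2\sqrt{(k-1)d}$. In the finite case our test vectors have $n^{o(1)}$ nonzero coordinates, and trimmed Bernoulli tensors attain the bound on such vectors as $d\to\infty$. Whether finite hypergraphs can attain it on all vectors is left open.
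\end{abstract}
\maketitle

\section{Introduction}

The spectral theory of sparse graphs is organized around the number $2\sqrt{d-1}$. It is the norm of the infinite $d$-regular tree~\cite{K59}. By the Alon--Boppana theorem~\cite{A86,N91}, no large $d$-regular graph has a substantially smaller second eigenvalue. Random regular graphs reach this limit~\cite{F08}. The deterministic lower bound is what makes the result on random graphs a statement of optimality.

Friedman and Wigderson~\cite{FW95} began the corresponding theory for hypergraphs. Their second eigenvalue is the spectral norm of the centered adjacency tensor, and the role of the degree is played by the codegree $d$. Zhou and Zhu~\cite{ZZ26} recently showed that Bernoulli tensors have centered norm $O_k(\sqrt d)$ once $d\gtrsim\log n$. In the other direction, a single fiber gives a lower bound of about $\sqrt d$. For graphs, this is the estimate obtained from one row of the adjacency matrix, which precedes the Alon--Boppana theorem. The absence of a threshold analogous to $2\sqrt{d-1}$ was noted in~\cite{LM}.

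We prove such a bound. If $k\ge3$ and $T$ is any nonnegative $n\times\cdots\times n$ tensor of order $k$ with at most $dn^{k-1}$ nonzero entries, then
\begin{equation}\label{eq:intro}
 1\le d=n^{o(1)}\quad\Longrightarrow\quad
 \Bigl\|T-\frac dn\one^{\otimes k}\Bigr\|
 \ge\bigl(2\sqrt{k-1}-o(1)\bigr)\sqrt d .
\end{equation}
Thus neither a choice of hyperedges nor a reweighting of them can bring the centered norm below this level. Unlike the graph bound, \eqref{eq:intro} involves $d$ rather than $d-1$, so it is already informative for Latin squares.

The constant has the same meaning as for graphs. It is the norm of the freely generated infinite hypergraph, and no infinite regular hypergraph has a smaller norm (Theorem~\ref{thm:infinite}). It is also the exact answer for vectors with small support, where random hypergraphs are extremal (Theorem~\ref{thm:random}). We do not prove that any finite hypergraph meets \eqref{eq:intro} in the unrestricted norm. That question is the hypergraph version of the existence of near-Ramanujan graphs.

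\medskip
\noindent\textit{The proof mechanism.}
The graph argument uses a function of the distance from a vertex. Here any two vertices may lie in a common edge, so distance carries no information. We instead regard an edge as an operation that produces one vertex from $k-1$ others. Starting from random seeds, we give each vertex a \emph{level}, the least number of operations needed to produce it.

A vertex of level $s$ is typically produced from vertices whose levels sum to $s-1$. Suppose that each test vector puts squared mass $\pi(s)$ on level $s$. Each of the $k$ modes then contributes at least about $\sqrt d$ times the Hellinger affinity between $\pi$ and its shifted $(k-1)$-fold convolution. For the harmonic law, a sum is governed by its largest term, and the affinity is asymptotically at least
\begin{equation}\label{eq:integral}
 \int_0^1\sqrt{(k-1)u^{k-2}}\,du=\frac{2\sqrt{k-1}}k .
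\end{equation}
Coincidences within a level only help, because the entries are nonnegative. Coincidences between levels are rare, because a shorter derivation must omit one of the random seeds. Finally, a variational choice of the seed distribution shows that irregular degrees cannot lower the bound.

\subsection{Notation and definitions}

A tensor $T=(t_e)$ is indexed by $e=(e_1,\ldots,e_k)\in V_1\times\cdots\times V_k$. Unless stated otherwise, the $V_j$ are disjoint copies of $[n]$. Their elements are \emph{vertices}, and a tuple with $t_e\ne0$ is an \emph{edge}. A \emph{fiber} consists of the tuples that agree in $k-1$ prescribed coordinates.

\begin{definition}[Spectral and restricted norms]
Write $T(x_1,\ldots,x_k)=\sum_et_e\prod_jx_j(e_j)$. The spectral norm $\|T\|$ is the supremum of $|T(x_1,\ldots,x_k)|$ over Euclidean unit vectors. The restricted norm $\|T\|_{(m)}$ is the same supremum over unit vectors with at most $m$ nonzero coordinates each. The root mean square fiber norm is
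\[
 \sigma(T)=\Bigl(n^{-(k-1)}\sum_et_e^2\Bigr)^{1/2}.
\]
\end{definition}

A $0$--$1$ tensor with $dn^{k-1}$ ones has \emph{average codegree} $d$, and then $\sigma(T)=\sqrt d$. Symmetric adjacency tensors of $k$-uniform hypergraphs are a special case. We write $\|P\|_\infty$ for the largest absolute entry of $P$. For a measure $\mu$ on vertices, $\mu(f)=\sum_a\mu(a)f(a)$. The constants $C_k$ depend only on $k$ and may vary between occurrences.

\subsection{Related work}

\smallskip\noindent\emph{Lower bounds for hypergraphs.}
Friedman and Wigderson~\cite{FW95} obtained a lower bound of order $\sqrt d$ for codegree-regular hypergraphs. R\"aty and Tomon~\cite{RT} derived order-of-magnitude bounds for more general hypergraphs from discrepancy. Alon--Boppana theorems are known for two other notions of eigenvalue, both governed by vertex degrees: Feng and Li~\cite{FL96} treat an adjacency matrix, and Li and Mohar~\cite{LM} normalize the test vectors in $\ell_k$.

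The closest antecedent is Friedman's study of infinite regular hypertrees~\cite{F91}. He computed their first eigenvalue and compared it with the second eigenvalue of random hypergraphs, up to logarithmic factors. The free hypergraph in Theorem~\ref{thm:infinite} is a partite object of this kind, and we claim no novelty for evaluating its norm. Our contribution is the lower bound for every sparse hypergraph.

\smallskip\noindent\emph{Test vectors for graphs.}
Our construction follows the outline of Nilli's proof~\cite{N91}. Square roots of walk distributions serve as test vectors for weighted graphs in~\cite{ST18,CST22}, and we use the same device.

\smallskip\noindent\emph{Random tensors and spin glasses.}
Besides~\cite{ZZ26}, recent bounds for tensors with independent entries include~\cite{LP26,LL26,DW26}. Our constant equals $\sqrt k\,E_\infty(k)$, where $E_\infty(k)=2\sqrt{(k-1)/k}$ is the threshold energy of the spherical $k$-spin model~\cite{ABC13}. Up to normalization, \eqref{eq:integral} is the energy reached on Gaussian tensors by Subag's algorithm~\cite{S21}; see also~\cite{HS23}. That algorithm suggested our distribution of mass among levels. The proofs use no results on spin glasses.

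\subsection*{Organization of the paper}
Section~\ref{sec:main} states the results. Section~\ref{sec:growth} builds the test vectors under a weak regularity assumption, and Section~\ref{sec:general} removes the assumption. Section~\ref{sec:sharp} proves the two sharpness theorems.

\section{Main results}\label{sec:main}

\subsection{A lower bound for every sparse nonnegative tensor}

\begin{theorem}\label{thm:main}
For every $k\ge3$ there is a constant $C_k$ with the following property. Let $D\ge2$, and suppose that $\Lambda=\log n/\log D\ge C_k$. Put $m=n^{\Lambda^{-1/4}}$. Every nonnegative tensor $T$ with at most $Dn^{k-1}$ nonzero entries satisfies
\begin{equation}\label{eq:main}
 \|T\|_{(m)}\ge\Bigl(2\sqrt{k-1}-\frac{C_k}{\log\Lambda}\Bigr)\sigma(T).
\end{equation}
\end{theorem}

The small supports make this bound insensitive to centering. For any tensor $P$,
\begin{equation}\label{eq:center}
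 \|T-P\|\ge\|T\|_{(m)}-m^{k/2}\|P\|_\infty,
\end{equation}
since a unit vector with at most $m$ nonzero coordinates has $\ell_1$ norm at most $\sqrt m$. In particular, $P$ may be an inhomogeneous mean. For a constant mean we obtain \eqref{eq:intro}.

\begin{corollary}[Alon--Boppana bound]\label{cor:ab}
Let $k\ge3$ and $d\ge1$, and suppose that $\Lambda=\log n/\log(2d)\ge C_k$. Every nonnegative tensor $T$ with at most $dn^{k-1}$ nonzero entries satisfies
\[
 \Bigl\|T-\frac dn\one^{\otimes k}\Bigr\|
 \ge\Bigl(2\sqrt{k-1}-\frac{C_k}{\log\Lambda}\Bigr)\sqrt d .
\]
\end{corollary}

Taking $k=3$ and $d=1$, every Latin square and every Steiner triple system of order $n$ has second eigenvalue at least $2\sqrt2-O(1/\log\log n)$. The corollary also limits every regularization of a sparse observation that only deletes edges or gives them new nonnegative weights. The condition $k\ge3$ is needed, as a permutation matrix shows.

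\subsection{Sharpness of the constant}

\begin{theorem}[Random tensors attain the bound]\label{thm:random}
Fix $k\ge3$. Let $d\to\infty$ with $d=n^{o(1)}$, and let $1\le m=n^{o(1)}$. Take a tensor with independent $\operatorname{Bernoulli}(d/n)$ entries, and form $\widetilde T$ by setting to zero every fiber with more than $d+d^{2/3}$ ones. With probability tending to one,
\[
 \sigma(\widetilde T)=(1+o(1))\sqrt d,
 \qquad
 \|\widetilde T\|_{(m)}\le\bigl(2\sqrt{k-1}+o(1)\bigr)\sqrt d .
\]
\end{theorem}

With $D=2d$, the support size in Theorem~\ref{thm:main} is $n^{o(1)}$. Hence $2\sqrt{k-1}$ cannot be increased in \eqref{eq:main}.

For infinite vertex sets, define $\|T\|$ using finitely supported vectors. Here the answer is exact at every codegree.

\begin{theorem}[Infinite regular hypergraphs]\label{thm:infinite}
Let $k\ge3$ and $d\ge1$ be integers, and let $V_1,\ldots,V_k$ be countably infinite. Among the $0$--$1$ tensors with exactly $d$ ones in every fiber, the minimum of $\|T\|$ is $2\sqrt{(k-1)d}$.
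\end{theorem}

\smallskip\noindent\emph{Comparison with Gaussian tensors.}
For a tensor $G$ with independent standard Gaussian entries, $\|G\|/\sigma(G)$ tends to $\sqrt k\,E_0(k)$, where $E_0(k)$ is the spherical ground state energy~\cite[Corollary~2.11]{BS25}. For $k=3$ this is about $2.870$, while $2\sqrt2$ is about $2.828$. The comparison suggests that Corollary~\ref{cor:ab} is within $1.5\%$ of the truth in the unrestricted norm when $k=3$. We do not prove this.

\section{Growing the test vectors}\label{sec:growth}

Throughout this section, $T$ is nonnegative, the sets $V_j$ are finite, and $p_j$ is a probability vector on $V_j$. We write $p(a)=p_j(a)$ for $a\in V_j$. Define
\begin{equation}\label{eq:degree}
 w(a)=\sum_{e\ni a}t_e^2\prod_{i=1}^kp(e_i),\qquad
 h(a)=\frac{\sqrt{w(a)}}{p(a)},\qquad
 \cE(T,p)=\sum_a\sqrt{w(a)},
\end{equation}
where $h(a)$ is defined when $p(a)>0$, and the last sum runs over all $k$ parts. If every fiber has $d$ ones and each $p_j$ is uniform on $[n]$, then $h\equiv\sqrt d$ and $\cE=k\sqrt d$.

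For $B\ge2$, call $(T,p)$ \emph{$(B,n)$-balanced} if every fiber has at most $B$ edges, every entry is at most $B$, and every vertex satisfies
\[
 0<p(a)\le B/n,\qquad B^{-1}\le h(a)\le B .
\]
In this case $\cE(T,p)=\sum_jp_j(h)$. The parameter $B$ will affect the size of the supports, but not the leading constant.

\subsection{The distribution of levels}

Let $N\ge2$ be an integer and let $H=\sum_{i=1}^N1/i$. Put
\begin{gather*}
 \pi(s)=\frac1{(s+1)H}\quad(0\le s<N),\qquad
 \rho(s)=\sum_{s_1+\cdots+s_{k-1}=s-1}\ \prod_{i=1}^{k-1}\pi(s_i)
 \quad(1\le s<N),\\
 \gamma_N=\sum_{s=1}^{N-1}\sqrt{\pi(s)\rho(s)} .
\end{gather*}

\begin{lemma}[Affinity of the harmonic law]\label{lem:harmonic}
We have $k\gamma_N\ge2\sqrt{k-1}-C_k/\log N$.
\end{lemma}
\begin{proof}
We may assume that $N$ is large. Fix $k\le s<N$ and put $z=\lceil(s-1)/(k-1)\rceil$, so that $z\ge s/k$. In the sum defining $\rho(s)$, keep the tuples with $k-2$ entries in $\{0,\ldots,z-1\}$. The remaining entry then lies in $[z,s-1]$. Its position is therefore uniquely determined, and its probability is at least $\pi(s)$. Since $\pi(\{0,\ldots,z-1\})\ge\log(s/k)/H$,
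\[
 \rho(s)\ge(k-1)\,\pi(s)\Bigl(\frac{\log(s/k)}H\Bigr)^{k-2}.
\]
It follows that
\[
 \gamma_N\ge\frac{\sqrt{k-1}}{H^{k/2}}
 \sum_{s=k}^{N-1}\frac{(\log(s/k))^{k/2-1}}{s+1}.
\]
By comparison with an integral, the sum is $\frac2k(\log N)^{k/2}+O_k((\log N)^{k/2-1})$. The claim follows from $H=\log N+O(1)$.
\end{proof}

The rest of this section proves the following estimate.

\begin{proposition}[Balanced tensors]\label{prop:balanced}
For every $k\ge3$ there is a constant $C_k$ such that the following holds. Let $B,N\ge2$, with $N$ an integer, and put $m=B^{C_kN^2}$. If $n\ge m$ and $(T,p)$ is $(B,n)$-balanced, then
\[
 \|T\|_{(m)}\ge(1-1/N)\,\gamma_N\,\cE(T,p).
\]
\end{proposition}

\subsection{Trees and seeds}

Given measures $\mu_i$ on $V_i$ for $i\ne j$, define a measure on $V_j$ by
\[
 \Phi_j\bigl((\mu_i)_{i\ne j}\bigr)(a)
 =\frac1{h(a)^2}\sum_{e\ni a}t_e^2\prod_{i\ne j}\mu_i(e_i).
\]
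This map is multilinear and monotone. By \eqref{eq:degree} and balancedness,
\begin{equation}\label{eq:Phi}
 \Phi_j\bigl((p_i)_{i\ne j}\bigr)=p_j,\qquad
 \Phi_j\bigl((\mu_i)_{i\ne j}\bigr)(V_j)\le B^5\prod_{i\ne j}\mu_i(V_i).
\end{equation}

A \emph{tree of type $j$} is either a leaf of type $j$, or a root of type $j$ with $k-1$ subtrees, one of each type $i\ne j$. Its \emph{size} $s$ is its number of internal nodes. It has
\begin{equation}\label{eq:leaves}
 \ell=(k-2)s+1
\end{equation}
leaves. A \emph{labeling} assigns a vertex of $V_i$ to each node of type $i$. It is \emph{consistent} if every internal node forms an edge with its children. We use two counting facts for trees of size $s\ge1$.
\begin{itemize}
\item[(a)] The labels of all leaves extend to at most $B^s$ consistent labelings.
\item[(b)] The labels of the root and of all leaves but one extend to at most $B^s$ consistent labelings.
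\end{itemize}
For (a), label the tree from the leaves upward. For (b), first label the subtrees hanging off the path from the root to the missing leaf, and then label that path downward. In both cases each internal node accounts for one choice of an edge in a known fiber.

For a tree $\tau$ of type $j$ and a labeling $b$ of its leaves, let $K_\tau(b)$ be the measure on $V_j$ obtained by placing point masses at the leaves and applying the maps $\Phi_i$ upward. Its support consists of the root labels of the consistent extensions of $b$. By \eqref{eq:Phi}, its mass is at most $B^{5s}$. If the leaf labels are independent, with law $p_i$ at leaves of type $i$, then $\E K_\tau(b)=p_j$.

Let $M$ be a positive integer. Draw independent \emph{seeds} $\xi_{j,1},\ldots,\xi_{j,M}$ with law $p_j$, for each $j$. For $I\in[M]^\ell$, let $\xi_I$ be the leaf labeling that gives the $r$th leaf the seed of its type with index $I_r$. A vertex is \emph{generated} by $\tau$ if it lies in the support of some $K_\tau(\xi_I)$. Its \emph{level} $\lev(a)$ is the least size of a tree that generates it, or $\infty$ if there is none.

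A tree of given type and size $s$ is determined by marking its $(k-1)s+1$ nodes, in depth-first order, as internal nodes or leaves. By (a), the number of vertices of level less than $N$ is therefore at most
\begin{equation}\label{eq:S}
 k\sum_{s<N}2^{(k-1)s+1}M^{(k-2)s+1}B^s\le S:=(4MB)^{kN}.
\end{equation}

Let $\mu_j^0$ be the empirical measure of the seeds in $V_j$. For $1\le s<N$, put
\begin{equation}\label{eq:recursion}
 \mu_j^s=\sum_{\mathbf s}\frac{\prod_{i\ne j}\pi(s_i)}{\rho(s)}\,
 \Phi_j\bigl((\mu_i^{s_i})_{i\ne j}\bigr),
\end{equation}
where $\mathbf s=(s_i)_{i\ne j}$ runs over the tuples of nonnegative integers with sum $s-1$. By multilinearity, $\mu_j^s$ is a convex combination, with nonrandom coefficients, of the measures
\[
 \mu_\tau=M^{-\ell}\sum_{I\in[M]^\ell}K_\tau(\xi_I)
\]
over trees of type $j$ and size $s$. In particular, it is supported on $\{\lev\le s\}$.

\begin{lemma}[Concentration and separation of levels]\label{lem:seeds}
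Let $j\in[k]$ and $0\le s<N$. For every fixed $f:V_j\to[0,1]$,
\begin{equation}\label{eq:concentration}
 \E|\mu_j^s(f)-p_j(f)|\le\frac{2kNB^{5N}}{\sqrt M}.
\end{equation}
Moreover,
\begin{equation}\label{eq:separation}
 \E\,\mu_j^s(\{\lev<s\})\le B^{5N}\Bigl(\frac{(kN)^2}M+\frac{kNSB^N}n\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
It suffices to prove both bounds for a single $\mu_\tau$. Note that $\ell\le kN$.

Put $Y_I=K_\tau(\xi_I)(f)-p_j(f)$, so that $|Y_I|\le B^{5N}$. If the $2\ell$ indices in $I$ and $I'$ are distinct, then $Y_I$ and $Y_{I'}$ are independent and centered. All but a fraction $2\ell^2/M$ of the pairs have this property. Hence the average of the $Y_I$ has second moment at most $2\ell^2B^{10N}/M$, which gives \eqref{eq:concentration}.

For \eqref{eq:separation}, we may assume that $s\ge1$. At most a fraction $\ell^2/M$ of the tuples $I$ have a repeated index. Fix a tuple $I$ with distinct indices. For each leaf $r$, let $G_r$ be the set of vertices generated by trees of size less than $N$ without using the seed that $I$ assigns to $r$. This set has at most $S$ elements and is a function of the other seeds.

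Suppose that the support of $K_\tau(\xi_I)$ contains a vertex $a$ of level less than $s$. Since $k\ge3$, \eqref{eq:leaves} shows that $a$ is generated by a tree with fewer than $\ell$ leaves. Thus $a\in G_r$ for some $r$.

Now fix $r$ and condition on all the other seeds. By (b), at most $SB^s$ values of the remaining seed make the support of $K_\tau(\xi_I)$ meet $G_r$. Each value has probability at most $B/n$. Summing over $r$, the support meets $\{\lev<s\}$ with probability at most $\ell SB^N/n$. Since $K_\tau(\xi_I)$ has mass at most $B^{5N}$, this proves \eqref{eq:separation}.
\end{proof}

\subsection{Evaluating the multilinear form}

\begin{proof}[Proof of Proposition~\ref{prop:balanced}]
\emph{Choice of seeds.}
Put $\eps=B^{-c_1N}$, where $c_1=c_1(k)>0$ is large enough that
\begin{equation}\label{eq:eps}
 \bigl(1-(2+k2^k)B^7\eps\bigr)(1+\eps)^{-k/2}\ge1-1/N .
\end{equation}
Next put $M=\lceil B^{c_2N}\rceil$, where $c_2=c_2(k)$ is large enough that the right side of \eqref{eq:concentration} and the term $B^{5N}(kN)^2/M$ are at most $\eps/(8kN)$. Finally, choose $C_k$ so large that $S\le m$ and the remaining term in \eqref{eq:separation} is at most $\eps/(8kN)$ whenever $n\ge m$.

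By Lemma~\ref{lem:seeds}, the $3kN$ quantities
\begin{equation}\label{eq:good}
 |\mu_j^s(V_j)-1|,\qquad
 B^{-1}|\mu_j^s(h)-p_j(h)|,\qquad
 \mu_j^s(\{\lev<s\})
\end{equation}
have total expectation less than $\eps$. Fix seeds for which each of them is at most $\eps$.

\smallskip\noindent\emph{The vectors.}
Let $\widetilde\mu_j^s$ be the restriction of $\mu_j^s$ to $\{\lev=s\}$, and set
\[
 x_j(a)=\Bigl(\sum_{s=0}^{N-1}\pi(s)\widetilde\mu_j^s(a)\Bigr)^{1/2}.
\]
Then $\|x_j\|_2^2\le1+\eps$, and $x_j$ has at most $S$ nonzero coordinates.

For $1\le s<N$, replace each $\mu_i^{s_i}$ on the right side of \eqref{eq:recursion} by $\widetilde\mu_i^{s_i}$, and restrict the result to $\{\lev=s\}$. Call this measure $\omega_j^s$. Monotonicity gives $\omega_j^s\le\widetilde\mu_j^s$. Replacing the arguments one at a time and using \eqref{eq:Phi} and \eqref{eq:good}, we see that $\mu_j^s-\omega_j^s$ has mass at most $\eps+k2^kB^5\eps$. Since $h\le B$ and $p_j(h)\ge1/B$,
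\begin{equation}\label{eq:omega}
 \omega_j^s(h)\ge\bigl(1-(2+k2^k)B^7\eps\bigr)p_j(h).
\end{equation}

\smallskip\noindent\emph{The contribution of one vertex.}
Let $a\in V_j$ have level $s$, where $1\le s<N$. Let $E(a)$ be the set of edges through $a$ whose other vertices have levels summing to $s-1$. All terms below are nonnegative, so
\[
 \sum_{e\in E(a)}t_e\prod_{i\ne j}x_i(e_i)
 \ge\Bigl(\sum_{e\in E(a)}t_e^2\prod_{i\ne j}x_i(e_i)^2\Bigr)^{1/2}
 =h(a)\sqrt{\rho(s)\,\omega_j^s(a)} .
\]
Also $x_j(a)\ge(\pi(s)\omega_j^s(a))^{1/2}$. The edges in $E(a)$ therefore contribute at least
\[
 \sqrt{\pi(s)\rho(s)}\;h(a)\,\omega_j^s(a)
\]
to $T(x_1,\ldots,x_k)$.

In any edge of $E(a)$, the vertex $a$ is the unique vertex of highest level. Hence the sets $E(a)$ are pairwise disjoint as $a$ ranges over all $k$ parts. Every other edge contributes a nonnegative amount. Summing and using \eqref{eq:omega} gives
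\[
 T(x_1,\ldots,x_k)
 \ge\sum_{j=1}^k\sum_{s=1}^{N-1}\sqrt{\pi(s)\rho(s)}\,\omega_j^s(h)
 \ge\bigl(1-(2+k2^k)B^7\eps\bigr)\gamma_N\,\cE(T,p).
\]
Normalize the vectors and apply \eqref{eq:eps}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:general}

With uniform seeds, irregular degrees can make $\cE(T,p)$ much smaller than $k\sigma(T)$, because the square root is concave. We recover the loss by changing $p$. Throughout this section $n$ is large in terms of $k$, and
\[
 \eta=\frac1{\log n},\qquad
 \beta=\frac1{\log\log n},\qquad
 K=\bigl(8k(1+\log n)^k\bigr)^{1/\beta}.
\]
Thus $\log K\le C_k(\log\log n)^2$.

\subsection{Choosing the seed distribution}

\begin{lemma}[Reweighting]\label{lem:weights}
Suppose that $\sum_et_e^2\ge(1-\eta)n^{k-1}$ and that every fiber has squared Euclidean norm at most $4k$. Then there are probability vectors $p_j$ on $V_j$ such that
\[
 \max_ap(a)\le K^2/n,\qquad
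 \cE(T,p)\ge k\sqrt{(1-\beta)(1-\eta)} .
\]
\end{lemma}
\begin{proof}
Put $q=k/(k-1)$. For a nonnegative vector $v$, write $\langle v\rangle$ for the average of its coordinates and $|v|_q=\langle v^q\rangle^{1/q}$. Define
\[
 F(v_1,\ldots,v_k)=n^{-(k-1)}\sum_et_e^2\prod_jv_j(e_j).
\]
If the $v_j$ are indicators of sets with densities $\alpha_j$, the fiber bound gives $F\le4k\prod_{i\ne j}\alpha_i$ for each $j$. Taking the geometric mean gives $F\le4k\prod_j\alpha_j^{1/q}$.

If $|v|_q=1$, then $\|v\|_\infty\le n$ and the set $\{v>u\}$ has density at most $\min\{1,u^{-q}\}$. Integrating over level sets in each mode yields
\begin{equation}\label{eq:F}
 F(v_1,\ldots,v_k)\le4k(1+\log n)^k
 \qquad\text{whenever }|v_1|_q=\cdots=|v_k|_q=1 .
\end{equation}

Choose nonzero nonnegative vectors maximizing the scale-invariant ratio
\[
 \frac{F(v_1,\ldots,v_k)}{\prod_j|v_j|_q^{1-\beta}\|v_j\|_\infty^\beta}.
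\]
A maximizer exists by compactness. Normalize it so that $|v_j|_q=1$, and write $F$ for its value. Comparison with constant vectors gives
\[
 F\ge(1-\eta)\prod_j\|v_j\|_\infty^\beta .
\]
Every $\|v_j\|_\infty$ is at least one. Hence $F\ge1-\eta$, and \eqref{eq:F} gives $\|v_j\|_\infty\le K$.

Let $\nu(a)$ be the fraction of $F$ contributed by edges through $a\in V_j$. Multiply $v_j(a)$ by $1-u$, where $u\downarrow0$. This multiplies $F$ by $1-u\nu(a)$ and $|v_j|_q$ by $1-uv_j(a)^q/n+o(u)$. It does not increase $\|v_j\|_\infty$. Maximality therefore implies
\begin{equation}\label{eq:critical}
 \nu(a)\ge(1-\beta)\,v_j(a)^q/n .
\end{equation}

Set $p_j=v_j/(n\langle v_j\rangle)$. Since $1=\langle v_j^q\rangle\le K\langle v_j\rangle$, we have $p_j\le K^2/n$. By \eqref{eq:degree},
\[
 w(a)=\frac{\nu(a)F}{n\prod_i\langle v_i\rangle},
\]
so \eqref{eq:critical} gives
\[
 \cE(T,p)\ge\sqrt{(1-\beta)F}\;
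 \frac{\sum_j\langle v_j^{q/2}\rangle}{\prod_j\langle v_j\rangle^{1/2}} .
\]
Our choice of $q$ satisfies $1=\frac2k\cdot\frac q2+(1-\frac2k)q$. H\"older's inequality thus gives $\langle v_j\rangle\le\langle v_j^{q/2}\rangle^{2/k}$. By the arithmetic--geometric mean inequality, the last fraction is at least $k$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\sigma(T)=1$. Since $n\ge2^\Lambda$, we may also assume that $n$ is large. Deleting entries of a nonnegative tensor does not increase its restricted norm, so we are free to delete edges.

\smallskip\noindent\emph{Fibers.}
Delete the entries with $t_e^2<\eta/D$. The remaining squares sum to at least $(1-\eta)n^{k-1}$. Suppose that some fiber now has squared norm greater than $4k$. Then it contains at most $\lceil4kD/\eta\rceil$ entries whose squares sum to at least $4k$. This number is at most $m$ for large $\Lambda$, because $D=n^{1/\Lambda}$ and $\Lambda\le2\log n$. Testing against these entries gives $\|T\|_{(m)}\ge2\sqrt k$, which proves the theorem.

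We may therefore assume that every fiber has squared norm at most $4k$, and hence at most $4kD/\eta$ edges. Take $p$ from Lemma~\ref{lem:weights}. With $L=4kK^{2k}$, every vertex satisfies
\begin{equation}\label{eq:wupper}
 w(a)\le p(a)\cdot4kn^{k-2}(K^2/n)^{k-1}\le Lp(a)/n .
\end{equation}

\smallskip\noindent\emph{Light vertices.}
Keeping $p$ fixed, repeatedly delete a vertex whose current value of $w$ is less than $\eta^2/n^2$, together with its edges. Give an edge $e$ the weight $t_e^2\prod_ip(e_i)$. The deleted edges have total weight at most $k\eta^2/n$. Let $w'$ denote the final weighted degrees, with $w'=0$ at deleted vertices. In each part, Cauchy--Schwarz gives
\[
 \sum_{a\in V_j}\bigl(\sqrt{w(a)}-\sqrt{w'(a)}\bigr)
 \le\sum_{a\in V_j}\sqrt{w(a)-w'(a)}\le\sqrt k\,\eta .
\]
Consequently
\begin{equation}\label{eq:energy}
 \sum_a\sqrt{w'(a)}\ge k(1-C_k\beta)\ge1 .
\end{equation}

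By \eqref{eq:wupper}, each surviving vertex has $p(a)\ge\eta^2/(Ln)$ and
\[
 \eta/K^2\le\sqrt{w'(a)}/p(a)\le L/\eta .
\]
Let $Z$ be the total weight of the surviving edges, so that $Z=\sum_{a\in V_j}w'(a)$ for every $j$. By \eqref{eq:energy} and Cauchy--Schwarz, $Z\ge1/(k^2n)$. Thus \eqref{eq:wupper} shows that the surviving vertices of each part have $p$-mass at least $1/(k^2L)$.

Renormalize $p$ on the surviving vertices. This can only increase the sum in \eqref{eq:energy}, and it changes $p$ and $h$ by factors of at most $(k^2L)^k$. We obtain a $(B,n)$-balanced pair $(T',p')$ with $\cE(T',p')\ge k(1-C_k\beta)$ and
\[
 \log B\le C_k\bigl(\log D+(\log\log n)^2\bigr)\le C_k\Lambda^{-1/2}\log n .
\]
The last inequality again uses $\Lambda\le2\log n$.

\smallskip\noindent\emph{The number of levels.}
Take $N=\lfloor\Lambda^{1/10}\rfloor$. For large $\Lambda$, the support size in Proposition~\ref{prop:balanced} is at most $n^{C_k\Lambda^{-3/10}}\le m\le n$. That proposition and Lemma~\ref{lem:harmonic} give
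\[
 \|T\|_{(m)}\ge(1-1/N)(1-C_k\beta)\Bigl(2\sqrt{k-1}-\frac{C_k}{\log N}\Bigr).
\]
Each of $1/N$, $\beta$ and $1/\log N$ is $O(1/\log\Lambda)$. This proves \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ab}]
Put $P=(d/n)\one^{\otimes k}$. We may assume that $\|T-P\|\le2\sqrt{kd}$. Testing against constant vectors gives
\[
 \sum_et_e\ge dn^{k-1}-2\sqrt{kd}\,n^{k/2}.
\]
There are at most $dn^{k-1}$ nonzero entries, so Cauchy--Schwarz yields
\[
 \sigma(T)\ge\frac{\sum_et_e}{\sqrt d\,n^{k-1}}\ge\sqrt d-2\sqrt{k/n}.
\]
Apply Theorem~\ref{thm:main} with $D=2d$, followed by \eqref{eq:center}. For large $\Lambda$, centering costs at most $m^{k/2}d/n\le n^{-1/2}$. Both errors are absorbed by $C_k\sqrt d/\log\Lambda$.
\end{proof}

\section{Proofs of the sharpness theorems}\label{sec:sharp}

\subsection{An inequality for ordered hypergraphs}

Both upper bounds come from one estimate. We write $x(a)=x_j(a)$ for $a\in V_j$.

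\begin{lemma}[Ordered summation]\label{lem:ordered}
Let $T$ be a $0$--$1$ tensor with at most $\Delta$ edges in each fiber, and fix a linear order on its vertices. Give the edges weights $\theta_e\in[0,1]$. Suppose that, for every vertex $a$, the edges whose last vertex is $a$ have total weight at most $\kappa$. Then all finitely supported nonnegative unit vectors $x_1,\ldots,x_k$ satisfy
\[
 \sum_{e:\,t_e=1}\theta_e\prod_{a\in e}x(a)\le2\sqrt{\kappa(k-1)\Delta}.
\]
\end{lemma}
\begin{proof}
Discard the vertices outside the supports. Put
\[
 u(a)=\frac1k\sum_{b<a}x(b)^2,\qquad
 r(a)=\sum_{\substack{e:\,t_e=1\\ a\text{ last in }e}}\ \prod_{b\in e\setminus\{a\}}x(b)^2 .
\]
By Cauchy--Schwarz, the sum in the lemma is at most $\sqrt\kappa\sum_ax(a)\sqrt{r(a)}$.

Fix $a$, and let $y_i$ be the squared mass of $x_i$ strictly before $a$. Each tuple of $k-1$ earlier vertices from distinct parts lies in at most $\Delta$ edges. Maclaurin's inequality therefore gives
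\[
 \sum_{a'\le a}r(a')\le\Delta\sum_{j=1}^k\prod_{i\ne j}y_i\le k\Delta\,u(a)^{k-1}.
\]
Thus the measure $\sum_ar(a)\delta_{u(a)}$ gives $[0,z]$ mass at most $k\Delta z^{k-1}$ for $0\le z\le1$. In particular, vertices with $u(a)=0$ can be omitted. Since $z^{1-k/2}$ is positive and decreasing,
\[
 \sum_ar(a)u(a)^{1-k/2}\le k(k-1)\Delta\int_0^1z^{k/2-1}\,dz=2(k-1)\Delta .
\]
Since $z^{k/2-1}$ is increasing, a lower Riemann sum gives
\[
 \sum_ax(a)^2u(a)^{k/2-1}\le k\int_0^1z^{k/2-1}\,dz=2 .
\]
A second application of Cauchy--Schwarz completes the proof.
\end{proof}

\subsection{Bernoulli tensors}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Put $\Delta=d+d^{2/3}$. With probability tending to one, the original tensor has $(1+o(1))dn^{k-1}$ edges. Conditional on being present, an edge is deleted with probability $O_k(d^{-1/3})$, by Chebyshev's inequality in each of its $k$ fibers. Markov's inequality now gives the assertion about $\sigma(\widetilde T)$.

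Fix $\kappa>1$. Since $(km)^kd/n=n^{-1+o(1)}$, the probability that some set of $u\le km$ vertices spans more than $\kappa u$ edges is at most
\[
 \sum_{1\le u\le km}(kn)^u\bigl((km)^kd/n\bigr)^{\kappa u}
 \le\sum_{u\ge1}\bigl(n^{1-\kappa+o(1)}\bigr)^u=o(1).
\]
Assume that there is no such set.

Take unit vectors with at most $m$ nonzero coordinates each. We may assume that they are nonnegative, and we restrict $\widetilde T$ to their supports. Any collection of $f$ remaining edges covers at least $f/\kappa$ vertices. By the fractional form of Hall's theorem, there are numbers $\theta_{e,a}\ge0$, for $a\in e$, such that
\[
 \sum_{a\in e}\theta_{e,a}=1\quad\text{for every edge }e,\qquad
 \sum_{e\ni a}\theta_{e,a}\le\kappa\quad\text{for every vertex }a .
\]
Order the vertices by decreasing value of $x$, breaking ties arbitrarily, and write
\[
 \widetilde T(x_1,\ldots,x_k)=\sum_e\sum_{a\in e}\theta_{e,a}\prod_{b\in e}x(b).
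\]
Lemma~\ref{lem:ordered} bounds the terms in which $a$ is last in $e$. In every other term, the product is at most $x(a)^2$, so these terms sum to at most $k\kappa$. Hence
\[
 \|\widetilde T\|_{(m)}\le2\sqrt{\kappa(k-1)\Delta}+k\kappa .
\]
The theorem follows because $d\to\infty$ and $\kappa>1$ is arbitrary.
\end{proof}

\subsection{Infinite hypergraphs}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
For the lower bound, fix $N$ and run the construction of Section~\ref{sec:growth} with $B=2d$ and with $h$ defined to be the constant $\sqrt d$. Let $p_j$ be uniform on any $n$ vertices of $V_j$, where $n\ge B^{C_kN^2}$. All measures in the construction have finite support.

The identity $\Phi_j((p_i)_{i\ne j})=p_j$ may now fail. It was used only for \eqref{eq:concentration}, which in turn controlled the first two quantities in \eqref{eq:good}. Since every fiber has exactly $d$ ones, $\Phi_j$ maps probability measures to probability measures. Both quantities therefore vanish. The rest of the argument is unchanged and gives
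\[
 \|T\|\ge(1-1/N)\,k\gamma_N\sqrt d .
\]
Let $N\to\infty$ and apply Lemma~\ref{lem:harmonic}.

For the upper bound, begin with one vertex in each part and no edges. In each round, list the existing tuples of $k-1$ vertices from distinct parts. For every listed tuple lying in fewer than $d$ edges, add the missing number of edges, each with a new vertex in the remaining part. The other $(k-1)$-tuples of a new edge contain the new vertex, so each of them lies in exactly one edge at that time. No fiber ever has more than $d$ edges, and in the limit every fiber has exactly $d$.

Order the vertices by their time of creation. Each vertex is last in at most one edge. Lemma~\ref{lem:ordered}, with $\theta_e=\kappa=1$ and $\Delta=d$, shows that this free hypergraph has norm at most $2\sqrt{(k-1)d}$.
\end{proof}

\end{document}
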